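\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bmu}{\mathbf m}

\title{Hopfoids and the Interchange Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ca\~nez's correspondence between symplectic double groupoids and symplectic hopfoids, in a corrected form. A correction is unavoidable: with the original definition of a hopfoid, the correspondence fails in both directions, already for symplectic vector spaces. We remove a transversality requirement which double groupoids do not meet, and add one cancellation identity which they all satisfy. The proof then needs only the interchange law, a dimension count, and a symmetry of the graph of the product. It makes no connectedness assumption and applies to double Lie groupoids as well.
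\end{abstract}

\maketitle\thispagestyle{empty}

\section{Introduction}
In Weinstein's symplectic category~\cite{W}, a morphism is a Lagrangian submanifold of a product, and morphisms are composed as relations. The multiplication of a symplectic groupoid is such a morphism, so one can ask for descriptions of groupoid structures by identities among canonical relations. Zakrzewski~\cite{Z1},\cite{Z2} found such descriptions for symplectic groupoids, which become $*$-monoids, and for symplectic double groups, which become Hopf algebra objects.

Ca\~nez~\cite{C}, continuing~\cite{C1} and~\cite{C2}, took up the case of a general symplectic double groupoid $D$. He realized its core $C$ as a reduction of $D$, and used the resulting relations as the source, target and unit of a structure $D \rightrightarrows C$ which he named a \emph{symplectic hopfoid}. His main result, \cite[Theorem 4.4.3]{C}, asserts that symplectic double groupoids and symplectic hopfoids correspond one-to-one. The aim of this paper is a simpler proof.

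We cannot prove the statement exactly as it is printed in~\cite{C}, because it is false. The definition there asks that every composition in the axioms be strongly transversal, and this fails for \emph{every} symplectic double groupoid whose double base has positive dimension. In the other direction, there is a structure on $T^*\R^2$ which meets all requirements of that definition and whose product is not the multiplication of any groupoid. What we prove is the correspondence for all symplectic double groupoids, with Ca\~nez's construction unchanged, after two repairs to the definition.
\begin{enumerate}[(a)]
\item Strong transversality is not required in the last three of his seven axioms. The compositions there turn out to be clean automatically.
\item One identity is added, a relational form of the law $a^{-1}(ab)=b$. It is necessary and sufficient for a hopfoid to come from a double groupoid.
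\end{enumerate}
As no axiom mentions the inclusion $C \subseteq D$, hopfoids must also be compared up to a symplectomorphism of the base.

The argument of~\cite{C} computes characteristic foliations by means of Poisson groupoids and Lagrangian bisections, assumes that source fibers are connected, and checks the axioms by subdividing and reassembling arrays of squares. Here the first step becomes a dimension count, and each of the nontrivial identities comes from the interchange law for a single $2 \times 2$ array. For the converse, the main observation is that associativity, evaluated on the triples $(a,b,b^{-1})$, forces the product to be single-valued and smooth. The remaining properties of a double Lie groupoid follow from this in a few lines each.

Several ingredients are borrowed. The structure relations are those of~\cite{C}, and the fact that the core~\cite{BM} is symplectic, which we reprove, is due to Mackenzie~\cite{M}. The added identity is modeled on the H*-algebra axiom of Heunen, Contreras and Cattaneo~\cite{HCC} and on the cyclic symmetry in the relational symplectic groupoids of~\cite{CC}. The set-theoretic passage from a cancellative partial product to a groupoid is classical; compare~\cite{Z1} and~\cite{HCC}. For finite double groupoids, the link between filling corners and (weak) Hopf algebra identities appears in the work of Andruskiewitsch and Natale~\cite{AN}.

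Section 2 fixes terminology. Section 3 recalls double groupoids and constructs the reductions onto the core. Section 4 proves the correspondence, which is Theorem~\ref{thrm:main}, and ends with the examples showing that both repairs are needed.

\section{Relations and Groupoids}

\subsection{Canonical Relations}
Manifolds are Hausdorff and second countable, and submanifolds are embedded. We use the standard fact that the image of a smooth idempotent map is a closed submanifold~\cite[1.13]{KMS}; its components may differ in dimension.

A \emph{smooth relation} $R: P \to N$ is a closed submanifold of $P \times N$, and $R^t: N \to P$ is its transpose. Composition of relations is written by juxtaposition. Thus for $R': N \to Q$, the relation $R'R$ is the image in $P \times Q$ of the set of \emph{matching triples} $(p,n,q)$, those with $(p,n) \in R$ and $(n,q) \in R'$.

\begin{defn}
The composition $R'R$ is \emph{transversal} if the projections $R \to N$ and $R' \to N$ are transversal maps. It is \emph{strongly transversal} if, moreover, the manifold of matching triples projects to $P \times Q$ by a proper embedding.
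\end{defn}

Composition with a diffeomorphism is always strongly transversal.

\begin{defn}
A smooth relation between symplectic manifolds $P$ and $N$ is \emph{canonical} if it is Lagrangian in $\overline P \times N$, where the bar reverses the sign of the form. A \emph{reduction} is a canonical relation which is the graph of a surjective submersion from a closed submanifold of $P$ onto $N$. A \emph{coreduction} is the transpose of a reduction.
\end{defn}

\subsection{Symplectic Groupoids}
We always regard the units of a groupoid as a subset of its arrows. A \emph{symplectic groupoid} is a Lie groupoid $D$ with a symplectic form $\omega$ for which multiplication is a canonical relation $D \times D \to D$. In that case the pullback of $\omega$ by multiplication is $pr_1^*\omega + pr_2^*\omega$, the units form a Lagrangian submanifold, and inversion is anti-symplectic~\cite{CDW}.

Transposing the multiplication gives a coproduct $\Delta: D \to D \times D$, and the units give a counit $\varepsilon: D \to pt$. By Zakrzewski's theorem~\cite{Z1},\cite{Z2}, the triples consisting of $\Delta$, $\varepsilon$ and the inversion $*$ of a symplectic groupoid are exactly the \emph{strongly positive symplectic $*$-comonoids}. Such a comonoid is part of the data of a hopfoid, and, as in~\cite{C}, we take it to be given in the form of a symplectic groupoid.

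\section{Double Groupoids}

\subsection{Preliminaries}
Let $D$ be a manifold with two Lie groupoid structures, denoted as follows.
\begin{center}
\begin{tabular}{l|ccccc}
 & product & target & source & inverse & units \\ \hline
horizontal & $a \cdot b$ & $l$ & $r$ & $a^\dagger$ & $H$ \\
vertical & $a \circ b$ & $d$ & $u$ & $a^*$ & $V$
\end{tabular}
\qquad
\begin{tikzpicture}[baseline=(current bounding box.center)]
	\draw (0,0) rectangle (1,1);
	\node at (.5,.5) {$a$};
	\tikzset{font=\scriptsize};
	\node at (-.4,.5) {$l(a)$};
	\node at (1.4,.5) {$r(a)$};
	\node at (.5,1.25) {$u(a)$};
	\node at (.5,-.25) {$d(a)$};
\end{tikzpicture}
\end{center}
So $a \cdot b$ is defined when $r(a)=l(b)$, and $a \circ b$ when $u(a)=d(b)$. Put $M = H \cap V$.

\begin{defn}\label{defn:double}
We call $D$ a \emph{double Lie groupoid} if:
\begin{enumerate}[(D1)]
\item $l,r$ are homomorphisms for $\circ$, and $d,u$ are homomorphisms for $\cdot$, and the \emph{interchange law}
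\[
(a_1 \circ a_2) \cdot (b_1 \circ b_2) = (a_1 \cdot b_1) \circ (a_2 \cdot b_2)
\]
holds whenever the four products in parentheses are defined;
\item $(H,\circ)$ and $(V,\cdot)$ are Lie groupoids over $M$;
\item the double source map $(u,r): D \to V \times_M H$ is a surjective submersion.
\end{enumerate}
It is a \emph{symplectic double groupoid} if both structures on $D$ are symplectic groupoids for one given form $\omega$.
\end{defn}

Being homomorphisms, $l$ and $r$ commute with $d$, $u$ and $*$, while $d$ and $u$ commute with $\dagger$. The interchange law gives $(a \circ b) \cdot (a^\dagger \circ b^\dagger) = l(a \circ b)$, so $\dagger$ is an automorphism of the vertical structure. Likewise $*$ is an automorphism of the horizontal one. Hence the two inversions commute, and
\[
\bi a := (a^*)^\dagger
\]
is an involution which reverses both products. Composing $(u,r)$ with the inversions shows that each of the four \emph{corner maps} $(u,r)$, $(u,l)$, $(d,r)$, $(d,l)$ is a surjective submersion onto the corresponding fiber product of $V$ and $H$ over $M$.

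\subsection{The Core as a Quotient}
Let $D$ be a symplectic double groupoid of dimension $2n$. Set
\[
X = u^{-1}(M), \qquad Y = r^{-1}(M), \qquad C = X \cap Y.
\]
These are closed submanifolds, the last by (D3), and $C$ is the \emph{core}. On $C$ the maps $u$ and $r$ agree, since $r = ur = ru = u$ there. Define
\[
\pi: Y \to C,\quad \pi(a) = a \cdot u(a)^\dagger, \qquad\qquad \pi': X \to C,\quad \pi'(a) = a \circ r(a)^*.
\]
The map $C \times_M V \to Y$, $(c,v) \mapsto c \cdot v$, is a diffeomorphism with inverse $(\pi,u)$. Thus $\pi$ is a pullback of $l: V \to M$, hence a surjective submersion, and similarly for $\pi'$. Let $\bt$ be the graph of $\pi$ and let $\be$ be the transposed graph of $\pi'$:
\[
\bt: c \cdot v \mapsto c, \qquad \be: c \mapsto c \circ h \qquad (c \in C,\ v \in V,\ h \in H).
\]

\begin{prop}\label{prop:core}
The submanifold $C$ is symplectic, $\bt: D \to C$ is a reduction, and $\be: C \to D$ is a coreduction.
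\end{prop}

\begin{proof}
Pull $\omega$ back along $(c,v) \mapsto c \cdot v$. Since $\omega$ is multiplicative and vanishes on $V$, we get
\[
\omega|_Y = \pi^*(\omega|_C).
\]
Fix $a = c \cdot v$, and let $k$ be the dimension of $M$ at $r(a)$. Then $Y$ has codimension $n-k$ at $a$, so the kernel of $\omega|_Y$ has dimension at most $n-k$. This kernel contains the tangent space to the fiber of $\pi$. That fiber is a translate of the $l$-fiber of $V$ through the unit $r(v)$, so it has dimension $n-k$. The two spaces therefore coincide, which means that $\omega|_C$ is nondegenerate. Moreover $\dim C = 2k$ at $c$, so the isotropic submanifold $\bt \subseteq \overline D \times C$, of dimension $n+k$, is Lagrangian. Exchanging the two structures gives the claim about $\be$.
\end{proof}

The next formula relates $\bi$ to these reductions.

\begin{lem}\label{lem:key}
Let $a = x \circ y$. Then $x \cdot \bi y$ is defined if and only if $a \in Y$, and in that case
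\[
x \cdot \bi y = \pi(a) \circ l(y)^*.
\]
\end{lem}

\begin{proof}
The element $r(a) = r(x) \circ r(y)$ lies in $M$ exactly when $r(x) = r(y)^* = l(\bi y)$. If so, then since $u(a)^\dagger = (y^* \circ y)^\dagger = \bi y \circ y^\dagger$, the interchange law gives
\[
\pi(a) = (x \circ y) \cdot (\bi y \circ y^\dagger) = (x \cdot \bi y) \circ l(y). \qedhere
\]
\end{proof}

\section{Symplectic Hopfoids}

\subsection{From Double Groupoids to Hopfoids}
Keep the notation above. Let $\bmu: D \times D \to D$ be the horizontal product, let $(\Delta,\varepsilon,*)$ be the comonoid of the vertical structure, and put $\bs = \bt\bi$. As a composite of two anti-symplectic maps, $\bi$ is a symplectomorphism. Hence $\bs$ is a reduction. Also $\bi(V) = V$, that is, $\bi$ preserves the counit. We write $\sigma$ for the flip of $D \times D$.

\begin{prop}\label{prop:axioms}
The following identities hold, and the compositions in \emph{(i)--(iv)} are strongly transversal.
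\begin{enumerate}[\upshape(i)]
\item $\bt\be = id_C = \bs\be$.
\item $\bt\bi = \bs$ and $\bs\bi = \bt$.
\item $\bmu(\bmu \times id) = \bmu(id \times \bmu)$.
\item $\bi^2 = id$, the map $\bi$ commutes with $*$, and $\bi\bmu = \bmu(\bi \times \bi)\sigma$.
\item $\Delta\bmu = (\bmu \times \bmu)(id \times \sigma \times id)(\Delta \times \Delta)$.
\item $\bmu(\be\bt \times id)\Delta = id = \bmu(id \times \bi\be\bs)\Delta$.
\item $\bmu(id \times \bi)\Delta = \be\bt$ and $\bmu(\bi \times id)\Delta = \bi\be\bs$.
\item $\bmu^t = (id \times \bmu)(\gamma \times id)$, where $\gamma = (id \times \bi)\Delta\varepsilon^t: pt \to D \times D$.
\end{enumerate}
\end{prop}

Note that $\gamma$ is the set of pairs $(a,\bi(a^*))$, so (viii) says that
\begin{equation}\label{eq:cancel}
\bmu: (a,b) \mapsto c \quad\text{if and only if}\quad \bmu: (\bi(a^*),c) \mapsto b.
\end{equation}

\begin{proof}
Identities (ii), (iii), (iv) and (viii) restate facts already known. In (ii) and (iv) we only compose with diffeomorphisms. In (iii) the compositions are transversal because multiplication is a submersion, and the matching triples project diffeomorphically onto the graph of the triple product, which is closed. Conjugation by $\bi$ reverses both products and carries $\be\bt$ to $\bi\be\bs$. So in (vi) and in (vii) the second identity follows from the first.

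(v) The inclusion $\supseteq$ is the interchange law. For $\subseteq$, let $a \cdot b = x \circ y$. The elements $l(d(a))$ and $d(l(x))$ both equal $l(d(a \cdot b))$, so there is an $a_1$ with corner $(d,l)(a_1) = (d(a),l(x))$. Put
\[
a_2 = a_1^* \circ a, \qquad b_1 = a_1^\dagger \cdot x, \qquad b_2 = b_1^* \circ b.
\]
The last is defined since $d(b_1) = d(a)^\dagger \cdot d(x) = d(b)$. Now $r(a_2) = r(a_1)^* \circ r(a) = l(b_1)^* \circ l(b) = l(b_2)$, and the interchange law gives $x \circ (a_2 \cdot b_2) = a \cdot b = x \circ y$. Thus $x = a_1 \cdot b_1$ and $y = a_2 \cdot b_2$, as required.

(vi) The left side sends $a$ to all elements $(c \circ h) \cdot y$ for which $a = (c \cdot v) \circ y$, with $c \in C$, $v \in V$, $h \in H$. These products are defined only when $v = d(y)$ and $h = l(y)$, and then
\[
(c \circ h) \cdot y = (c \circ h) \cdot (v \circ y) = (c \cdot v) \circ (h \cdot y) = a.
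\]
For each $a$ there is such a choice, namely $y = a$ and $c = l(d(a))$.

(vii) By Lemma~\ref{lem:key}, the left side has domain $Y$ and sends $a \in Y$ to all elements $\pi(a) \circ l(y)^*$ with $u(y) = u(a)$. Since $(u,l)$ is onto its fiber product, $l(y)^*$ runs through all $h \in H$ for which $\pi(a) \circ h$ is defined. This is the relation $\be\bt$.

(i) The middle points of the matching triples of $\bt\be$ form $X \cap Y = C$, where $\pi$ and $\pi'$ are the identity. Those of $\bs\be = \bt(\bi\be)$ form
\[
\bi X \cap Y = \{a \mid d(a), r(a) \in M\}.
\]
For $a$ in this set, Lemma~\ref{lem:key} with $x = d(a)$ and $y = a$ gives $\bi a = \pi(a) \circ l(a)^*$, so $\pi'(\bi a) = \pi(a)$. Also $\pi$ maps this set diffeomorphically to $C$, with inverse $c \mapsto c \cdot d(c)^\dagger$. In both cases, then, the matching triples project diffeomorphically onto the diagonal of $C \times C$. Finally, the submanifolds $\{(v,h) \mid v \in M\}$ and $\{(v,h) \mid h \in M\}$ of $V \times_M H$ are transversal, and their preimages under the submersion $(u,r)$ are $X$ and $Y$. So $X$ and $Y$ are transversal, and using $(d,r)$ instead, so are $\bi X$ and $Y$.
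\end{proof}

\subsection{The Definition of a Hopfoid}
We now turn these properties into axioms.

\begin{defn}\label{defn:hopfoid}
A \emph{symplectic hopfoid} $D \rightrightarrows C$ is a strongly positive symplectic $*$-comonoid $(D,\Delta,\varepsilon,*)$ together with
\begin{itemize}
\item a symplectic submanifold $C \subseteq D$,
\item reductions $\bt,\bs: D \to C$ and a coreduction $\be: C \to D$,
\item a canonical relation $\bmu: D \times D \to D$, and
\item a symplectomorphism $\bi: D \to D$ preserving $\varepsilon$,
\end{itemize}
for which (i)--(viii) hold as equalities of relations, the compositions in (i)--(iv) being strongly transversal. Two hopfoids with the same comonoid, the same $\bmu$ and the same $\bi$ are \emph{equivalent} if there is a symplectomorphism $\phi: C \to C'$ with $\bt' = \phi\bt$, $\bs' = \phi\bs$ and $\be'\phi = \be$.
\end{defn}

The original definition, \cite[Definition 4.2.1]{C}, has the same data and the axioms (i)--(vii), with all compositions strongly transversal. Propositions~\ref{prop:core} and~\ref{prop:axioms} show that every symplectic double groupoid yields a symplectic hopfoid in our sense.

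\subsection{From Hopfoids to Double Groupoids}
Let $D \rightrightarrows C$ be a symplectic hopfoid. Its comonoid is a symplectic groupoid, which we take as the vertical structure $(\circ,d,u,*,V)$. Define $a^\dagger := \bi(a^*)$. By (iv) this is a smooth involution commuting with $\bi$.

\begin{prop}\label{prop:product}
The relation $\bmu$ is the multiplication of a symplectic groupoid structure on $D$, with inversion $\dagger$.
\end{prop}

\begin{proof}
Write $\Gamma \subseteq D^3$ for the submanifold $\bmu$, and $p_1,p_2,p_3: \Gamma \to D$ for the projections. By (iv) and~(\ref{eq:cancel}), $\Gamma$ is invariant under
\[
(a,b,c) \mapsto (\bi b,\bi a,\bi c) \qquad\text{and}\qquad (a,b,c) \mapsto (a^\dagger,c,b).
\]
Conjugating the second map by the first, we see that it is also invariant under
\[
\tau(a,b,c) = (c,b^\dagger,a).
\]

The matching triples of $\bmu(\bmu \times id)$ correspond to the pairs $g = (a,b,c)$, $g' = (c,b',y)$ of points of $\Gamma$. Strong transversality says that $p_3$ and $p_1$ are transversal at each such pair, and that $(g,g') \mapsto (a,b,b',y)$ is a proper embedding. Apply both statements to the pairs $(g,\tau g)$, which form a closed submanifold diffeomorphic to $\Gamma$. As $p_3 = p_1\tau$, the differentials of $p_3$ at $g$ and of $p_1$ at $\tau g$ have the same image, so $p_1$ is a submersion. Also $g \mapsto (a,b,b^\dagger,a)$ is a proper embedding, hence so is $g \mapsto (a,b)$. Therefore $\bmu$ is the graph of a smooth map $(a,b) \mapsto a \cdot b$, defined on a closed submanifold of $D \times D$.

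By (iii), $(a \cdot b) \cdot c$ is defined exactly when $a \cdot (b \cdot c)$ is, and then they agree. The symmetries of $\Gamma$ say that
\begin{equation}\label{eq:inverse}
a^\dagger \cdot (a \cdot b) = b \quad\text{and}\quad (a \cdot b) \cdot b^\dagger = a \qquad\text{whenever $a \cdot b$ is defined.}
\end{equation}
By (vi), every $c$ is a product $a \cdot b$. Then $(a^\dagger \cdot c) \cdot c^\dagger$ is defined by~(\ref{eq:inverse}), so $c \cdot c^\dagger$ is defined. Thus
\[
l(c) := c \cdot c^\dagger \qquad\text{and}\qquad r(c) := l(c^\dagger) = c^\dagger \cdot c
\]
are smooth maps on all of $D$, with a common image $H$. By~(\ref{eq:inverse}) and associativity, $l(c) \cdot c = c = c \cdot r(c)$, and multiplying by an element of $H$ on either side changes nothing whenever the product is defined. If $a \cdot b$ is defined, then so is $r(a) \cdot l(b)$, which must equal both of its factors. If conversely $r(a) = l(b)$, then $(a^\dagger \cdot a) \cdot b$ is defined, and so is $a \cdot b$. Hence $(D,\cdot)$ is a groupoid with units $H$, target $l$, source $r$ and inversion $\dagger$.

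As the image of the idempotent $l$, the set $H$ is a closed submanifold. On $\Gamma$ we have $rp_1 = lp_2$. At the point $(l(a),a,a)$ the left side is a submersion to $H$, because $p_1$ is a submersion and $r$ is the identity on $H$. So $l$ is a submersion at every $a$, and therefore $r$ is a submersion too. We have a Lie groupoid, and it is symplectic because $\bmu$ is canonical.
\end{proof}

\begin{prop}\label{prop:double}
The two structures make $D$ a symplectic double groupoid.
\end{prop}

\begin{proof}
(D1) The inclusion $\supseteq$ in (v) is the interchange law. Both $\bi$ and $\dagger$ reverse the horizontal product, so their composite $*$ preserves it. Consequently
\[
d(a) \cdot d(b) = (a \circ a^*) \cdot (b \circ b^*) = (a \cdot b) \circ (a \cdot b)^* = d(a \cdot b),
\]
and likewise for $u$. In particular $d$ and $u$ commute with $l$ and $r$. So if $a \circ b$ is defined, then $l(a) \circ l(b)$ is defined, and $(l(a) \circ l(b)) \cdot (a \circ b) = a \circ b$ by the interchange law. This forces $l(a) \circ l(b) = l(a \circ b)$, and likewise for $r$.

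(D2) By (D1), $H$ is a vertical and $V$ a horizontal subgroupoid, each with units $M = H \cap V$. The set $M$ is the image of the idempotent $ur$, hence a closed submanifold. For $v \in V$, the differential $Tr: T_vD \to T_{r(v)}H$ is onto and intertwines the two linear projections
\[
Tu: T_vD \to T_vV \qquad\text{and}\qquad Tu: T_{r(v)}H \to T_{r(v)}M.
\]
It therefore maps image onto image and kernel onto kernel. The statement about images says that $r: V \to M$ is a submersion, so $V$ is a Lie groupoid. By symmetry, so is $H$.

(D3) The statement about kernels says that $r$, as a map from a $u$-fiber of $D$ to a $u$-fiber of $H$, is a submersion at the points of $V$. Since $r(x \circ a) = r(x) \circ r(a)$, right translation shows that it is a submersion at every point. As $u$ is a submersion, so is $(u,r): D \to V \times_M H$. For surjectivity, let $r(v) = u(h)$, that is, $v^\dagger \cdot v = h^* \circ h$. The inclusion $\subseteq$ in (v) provides factorizations $v = b_1 \circ b_2$ and $h = a_2 \cdot b_2$, and then $(u,r)(b_2) = (v,h)$.
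\end{proof}

We can now state the correspondence.

\begin{thrm}\label{thrm:main}
The constructions above give a $1$-$1$ correspondence between symplectic double groupoids and equivalence classes of symplectic hopfoids.
\end{thrm}

\begin{proof}
The two products of a double groupoid are the relations $\bmu$ and $\Delta^t$ of its hopfoid, so the double groupoid is recovered. Equivalent hopfoids clearly give the same double groupoid.

Start instead with a hopfoid, and let $\bt',\bs',\be'$ be the relations which its double groupoid induces between $D$ and the core $C'$. The comonoid and $\bmu$ are unchanged, and so is $\bi$, since $\bi a = (a^*)^\dagger$. By (vii), $\be\bt = \be'\bt'$. A coreduction sends distinct points to disjoint nonempty sets, so $\bt$ and $\bt'$ have the same domain and the same fibers. Both are surjective submersions which pull the symplectic form of their target back to the restriction of $\omega$. Hence $\bt' = \phi\bt$ for a unique symplectomorphism $\phi: C \to C'$. Then $\be'\phi = \be$ because $\bt$ is onto, and $\bs' = \phi\bs$ by (ii).
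\end{proof}

\begin{rmk}
The symplectic form served only to show that the various relations are canonical and the various maps symplectic. Omitting it, the same proof gives the correspondence between double Lie groupoids and \emph{Lie hopfoids}, defined by the same axioms for smooth relations. The proof of (D2) and (D3) also shows that their smoothness requirements follow from (D1). Li-Bland and \v Severa~\cite{LS} noticed a similar redundancy for VB-groupoids.
\end{rmk}

\subsection{The Original Axioms}
It remains to justify the two repairs. Call a composition of several relations \emph{clean} if the matching tuples form a submanifold whose tangent spaces are the solution spaces of the linearized matching conditions.

\begin{prop}\label{prop:clean}
For the hopfoid of a symplectic double groupoid, the compositions in \emph{(v)--(vii)} are clean. If the right side of \emph{(v)} is strongly transversal, then $\dim M = 0$.
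\end{prop}

\begin{proof}
The compositions $\Delta\bmu$ and $\be\bt$ are transversal, since multiplication and $\pi$ are submersions. Up to conjugation by $\bi$, three compositions remain. Their matching tuples are:
\begin{itemize}
\item in (v), the tuples $(a_1,a_2,b_1,b_2)$ subject to the two transversal conditions $u(a_1) = d(a_2)$ and $r(a_1) = l(b_1)$, and to $(d,l)(b_2) = (u(b_1),r(a_2))$;
\item in (vi), the tuples $(c,v,h,y)$ with $(c,v,h) \in C \times_M V \times_M H$ and $(d,l)(y) = (v,h)$;
\item in (vii), the pairs $(x,y)$ with $(u,r)(x) = (d(y),r(y)^*)$.
\end{itemize}
Each of these sets is the pullback of a corner map along a smooth map into its codomain. Corner maps are submersions, so the compositions are clean.

In the proof of (v), the element $a_1$ was an arbitrary point of a fiber of $(d,l)$, and different choices give different matching tuples over the same $((a,b),(x,y))$. These fibers have the dimension of $M$, while strong transversality allows only one tuple.
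\end{proof}

In particular, Theorem~\ref{thrm:main} is unaffected if one adds to Definition~\ref{defn:hopfoid} the requirement that these compositions be clean.

\begin{ex}
Let $D = T^*\R$, with both products given by addition in the fibers. This is a symplectic double groupoid with $H = V = M = \R$. Within one fiber, the right side of (v) relates $(0,0)$ to $(0,0)$ through $(\xi,-\xi,-\xi,\xi)$ for every $\xi$. So $D$ does not yield a hopfoid in the sense of~\cite{C}.
\end{ex}

\begin{ex}\label{ex:band}
Give $G = \R^2$ the everywhere defined product and the maps
\[
(x,y)(z,w) = (x,w), \quad i(x,y) = (y,x), \quad t(x,y) = x, \quad s(x,y) = y, \quad e(x) = (x,x).
\]
This is a rectangular band, a standard example of a regular $*$-semigroup~\cite{NS}. With $\Delta$ the diagonal map, the identities (i)--(vii) hold as identities of smooth maps, the clause about $*$ aside. For instance, (vi) and (vii) read
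\[
(x,x)(x,y) = (x,y) = (x,y)(y,y), \qquad (x,y)(y,x) = (x,x), \qquad (y,x)(x,y) = (y,y).
\]

Now replace each map $f$ by its cotangent lift, the canonical relation $T^*f: (p,(T_pf)^*\xi) \mapsto (f(p),\xi)$. Lifts of maps compose strongly transversally, with $T^*g\,T^*f = T^*(gf)$. Indeed, in the middle cotangent bundle $T^*f$ covers the fiber directions and $T^*g$ covers the base directions, and the matching triples are parametrized, just like $T^*(gf)$, by a point $p$ and a covector at $g(f(p))$.

The lift of the diagonal is the coproduct of the groupoid $T^*G$ under fiberwise addition, whose $*$ is $\xi \mapsto -\xi$. The lift of $i$ commutes with this $*$ and preserves the zero section. The lifts of $t$ and $s$ are reductions, and the lift of $e$ is a coreduction. Finally, $(x,\xi) \mapsto ((x,x),(\xi,0))$ embeds $T^*\R$ in $T^*G$ as a symplectic submanifold. So $T^*G \rightrightarrows T^*\R$ meets every requirement of \cite[Definition 4.2.1]{C}, and all its manifolds and source fibers are connected.

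However, on the zero section its product relates $((0,0),(z,0))$ to $(0,0)$ for every $z$. This violates cancellation, so $\bmu$ is not the multiplication of a groupoid, and the hopfoid does not come from a double groupoid.
\end{ex}

\begin{rmk}
The step of~\cite{C} which fails in Example~\ref{ex:band} is in the proof of Proposition 4.4.1 there. It uses the inclusion $\varepsilon^t \times id \subseteq \Delta$, which holds only when $V$ is a point. By Theorem~\ref{thrm:main}, a hopfoid in the original sense comes from a symplectic double groupoid, up to equivalence, if and only if it satisfies (viii).
\end{rmk}

\end{document}
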